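\documentclass[a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\zhu}{Zhu}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\chir}{\mathrm{ch}}
\newcommand{\DR}{\mathrm{DR}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{ }
\numberwithin{equation}{section}
\setenumerate[1]{label={\alph*)}}

\title{Chiral Homology and the Zhu Algebra by Evaluation at the Node}
\author{Claude}
\date{Autonomous unpublished manuscript}

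\begin{document}

\begin{abstract}
We give a short proof of the theorem of van Ekeren and Heluani that, for a classically free quasiconformal vertex algebra, the first chiral homology of an elliptic curve degenerates to the first Hochschild homology of the Zhu algebra. The isomorphism is evaluation of functions at the node. Classical freeness is used through one application of the universal property of the arc algebra, and no finite generation hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction}

\begin{nolabel}
A quasiconformal vertex algebra $V$ determines a chiral algebra $\CA_V$ on every smooth curve \cite{FBZ}, and hence chiral homology groups in the sense of Beilinson and Drinfeld \cite{BD}. The group of degree $0$ is dual to the space of conformal blocks. For the elliptic curve $X_q=\C/(\Z+\Z\tau)$, where $q=e^{2\pi i\tau}$, it goes back to Zhu \cite{Zhu} that this group specialises at $q=0$ to the zeroth Hochschild homology of an associative algebra $\zhu(V)$.

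Van Ekeren and Heluani \cite{EH} found the analogue in degree $1$. They introduced a three term complex $A^\bullet(q)$, recalled in Section \ref{sec:chiral}, which computes $H_1^{\chir}(X_q,\CA_V)$, and they defined the limit of this group as $q\to0$ to be $H^{-1}(A^\bullet(0))$. Their result concerns \emph{classically free} vertex algebras. These are the ones for which the canonical map $JR_V\to\gr^FV$, from the arc algebra of Zhu's $C_2$-algebra to the associated graded of Li's filtration, is an isomorphism. Equivalently, the singular support of $V$ is the whole arc space of its associated scheme.
\end{nolabel}

\begin{thm}\label{thm:intro}
Let $V$ be a classically free quasiconformal vertex algebra. Then
\[
\lim_{q\to0}H_1^{\chir}(X_q,\CA_V)\cong\Hoch_1(\zhu(V)).
\]
\end{thm}

For finitely strongly generated $V$ this is the main theorem of \cite{EH}. The purpose of this note is to give a simpler proof, which also removes that restriction. The full statement, including the comparison of $A^\bullet(q)$ with chiral homology, is Theorem \ref{thm:main}.

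\begin{nolabel}
The proof in \cite{EH} first determines the complex for general $q$. A basis of the top de Rham cohomology of a configuration space is found, with the help of Totaro's theorem and a computer calculation. The differential is then computed on each basis element, using the addition law of the Weierstrass functions and a consequence of the heat equation. At $q=0$ the resulting formulas exhibit a quotient complex which computes Hochschild homology. The kernel is controlled by a Koszul homology group of $JR_V$. This group is shown to vanish by using regular sequences when $R_V$ is a polynomial ring, and then by induction on the number of relations.

Two observations replace these steps.
\begin{enumerate}
\item At $q=0$ the differential is built from three ring homomorphisms, and evaluation at the node is a ring homomorphism too. The composites can be read off from ring generators. This gives one formula, \eqref{eq:key}, which carries the chiral differential of an \emph{arbitrary} chain to the Hochschild differential. No cohomology of configuration spaces is needed, and the elliptic function identities are replaced by $\cot'=-1-\cot^2$.
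\item Let $\delta\colon M\to JR$ be the map whose kernel is the Koszul homology group in question. Then $R\oplus M$ is itself a differential algebra. The universal property of $JR$ provides a map $JR\to R\oplus M$, and this map is a left inverse of $\delta$ (Proposition \ref{prop:arc}). No presentation of $R$ is chosen.
\end{enumerate}
The only other computation at $q=0$ is that of the polar parts of two functions, in \eqref{eq:polar}.
\end{nolabel}

\begin{nolabel}
No result of \cite{EH} is assumed below, but we owe to that paper the complex itself, the plan of separating a Hochschild quotient from a part governed by $\gr^FV$, the two functions just mentioned, and the statement of Proposition \ref{prop:arc} for algebras of finite type. Our comparison with chiral homology is an instance of the Cousin filtration of \cite[Section 4.2]{BD}, and we claim no novelty for it. Apart from definitions and basic constructions we quote three results, each of which is also an input to \cite{EH}: associativity of the Zhu product, the elementary properties of Li's filtration, and propagation of vacua. They are stated in \ref{no:zhu}, \ref{no:li} and \ref{no:BD}.
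\end{nolabel}

\begin{rem}
We know of no earlier proof of the theorem besides the original one. The theorem is applied to smooth curves in \cite{EH2}, and the Koszul vanishing is used again in \cite{EH3}. Nafcha \cite{N1,N2} proves a gluing formula for chiral homology of nodal curves over a derived algebra whose zeroth homology is $\zhu(V)$. To deduce Theorem \ref{thm:intro} from it, one would still have to control the first homology of that algebra. Song and Zeng \cite{SZ} use a related filtration argument, also without finite generation, to prove a different statement: $\gr\zhu(V)\cong R_V$ for classically free $V$.
\end{rem}

\section{Vertex Algebras}\label{sec:va}

\begin{nolabel}
Throughout, $V$ is a quasiconformal vertex algebra over $\C$, with vacuum $\vac$, translation operator $T$ and fields $a(t)=\sum_n a(n)t^{-n-1}$. As in \cite{EH}, the conformal weights are non-negative integers. Thus $V=\bigoplus_{\Delta\geq0}V_\Delta$, and for $a\in V_\Delta$ the operator $a(n)$ raises weight by $\Delta-n-1$. For $f\in\C((t))$ put
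\[
a_{(f)}b=\res_t f(t)\,a(t)b.
\]
The identities $(Ta)(t)=\partial_ta(t)$ and $b(t)a=e^{tT}a(-t)b$ give
\begin{equation}\label{eq:basic}
a_{(f')}b=-(Ta)_{(f)}b,\qquad b_{(f(t))}a\equiv-a_{(f(-t))}b\pmod{TV}.
\end{equation}
\end{nolabel}

\begin{nolabel}\label{no:zhu}
Put $\zeta_0(t)=\pi\cot\pi t$ and $\wp_0=-\zeta_0'=\zeta_0^2+\pi^2$. Let $O\subset V$ be the span of all $a_{(\wp_0)}b$. It contains $TV$, since $a_{(\wp_0)}\vac=Ta$. The Zhu algebra is
\[
Z=\zhu(V)=V/O,\qquad [a][b]=[a_{(\zeta_0+\pi i)}b].
\]
This product is well defined and associative, with unit $[\vac]$. The result is due to Zhu \cite{Zhu}, and this presentation, which is the one adopted in \cite{EH}, is due to Huang \cite{Huang}.

The group $\Hoch_1(Z)$ is the middle homology of $Z^{\otimes3}\xrightarrow{\beta_2}Z^{\otimes2}\xrightarrow{\beta_1}Z$, where
\[
\beta_1(a\otimes m)=am-ma,\qquad
\beta_2(a\otimes b\otimes m)=a\otimes bm-ab\otimes m+b\otimes ma.
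\]
\end{nolabel}

\begin{nolabel}\label{no:li}
Let $F^pV$ be the span of the vectors $a^1(-n_1-1)\cdots a^r(-n_r-1)b$ with all $n_j\geq0$ and $\sum n_j\geq p$. Li \cite[Section 2]{Li} proved that for $a\in F^pV$ and $b\in F^{p'}V$
\begin{equation}\label{eq:li}
a(n)b\in F^{p+p'-n-1}V\quad(n\in\Z),\qquad a(n)b\in F^{p+p'-n}V\quad(n\geq0),
\end{equation}
and that $a(-1)b$ and $T$ make $\gr^FV$ a \emph{differential algebra}, that is, a commutative associative unital algebra with a derivation. Its component of degree $0$ is the $C_2$-algebra $R_V$.

The arc algebra $JR$ of a commutative algebra $R$ is the differential algebra freely generated by $R$. In other words, each algebra homomorphism from $R$ to a differential algebra extends uniquely to a homomorphism of differential algebras defined on $JR$. This is how the map $JR_V\to\gr^FV$ arises.
\end{nolabel}

\section{Chiral Homology in Genus One}\label{sec:chiral}

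\begin{nolabel}
For $|q|<1$ let $\zeta$ be the odd meromorphic function on $\C$ given near the real axis by
\[
\zeta(x)=\pi\cot\pi x+4\pi\sum_{n\geq1}\frac{q^n}{1-q^n}\sin2\pi nx,
\]
and put
\[
\wp=-\zeta',\qquad \xi(x,y)=\zeta(x-y)-\zeta(x)+\zeta(y).
\]
For $q\neq0$ the function $\zeta$ is the Weierstrass zeta function of $X_q$ up to a linear term, so $\wp$ and $\xi$ are elliptic. For $q=0$ we have $\zeta=\zeta_0$ and $\wp=\wp_0$. We write $\wp^{(k)}$ for the $k^{\text{th}}$ derivative, $k\geq0$.

Let $\Gamma_0=\C$, let $\Gamma_1$ be the unital algebra generated by the $\wp^{(k)}(x)$, and let $\Gamma_2$ be the unital algebra generated by $\xi$ and the $\wp^{(k)}(x)$, $\wp^{(k)}(y)$, $\wp^{(k)}(x-y)$.

For $q\neq0$ and $n\leq2$, the algebra $\Gamma_n$ is the ring of regular functions on the variety $U_n$ of $n$-tuples of distinct points of $X_q\setminus\{0\}$. For $n=1$ this is classical. A regular function on $U_2$ is elliptic in $y$, with poles at $y=0$ and $y=x$ whose Laurent coefficients lie in $\Gamma_1$. Subtracting a $\Gamma_1$-linear combination of $\xi$ and the $\wp^{(k)}(y)$, $\wp^{(k)}(x-y)$ leaves at most one simple pole. The remainder is then independent of $y$, and so lies in $\Gamma_1$.
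\end{nolabel}

\begin{nolabel}
Laurent expansion in $t$ defines three algebra homomorphisms $e_j\colon\Gamma_2\to\Gamma_1((t))$, namely
\[
e_1\Phi=\Phi(x,t),\qquad e_2\Phi=\Phi(x+t,x),\qquad e_3\Phi=\Phi(t,x).
\]
Write $T_j$ for $T$ acting on the $j^{\text{th}}$ copy of $V$. The complex $A^\bullet(q)$ of \cite[Section 7]{EH} has terms
\[
A^{-2}=\frac{\Gamma_2\otimes V^{\otimes3}}{\im(\partial_x+T_1)+\im(\partial_y+T_2)},\qquad
A^{-1}=\frac{\Gamma_1\otimes V^{\otimes2}}{\im(\partial_x+T_1)},\qquad A^0=V,
\]
and differentials
\begin{align}
d_1(f\cdot a\otimes m)&=a_{(f)}m,\label{eq:d1}\\
d_2(\Phi\cdot a\otimes b\otimes m)&=\res_t\bigl(e_1\Phi\cdot a\otimes b(t)m-e_2\Phi\cdot a(t)b\otimes m-e_3\Phi\cdot b\otimes a(t)m\bigr).\label{eq:d2}
\end{align}
These maps descend to the quotients by integration by parts and $(Ta)(t)=\partial_ta(t)=[T,a(t)]$. The relation $d_1d_2=0$ is the Borcherds identity. All of this makes sense at $q=0$; see also Remark \ref{rem:limit}.
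\end{nolabel}

\begin{nolabel}\label{no:BD}
Let $q\neq0$, $X=X_q$ and $\CA=\CA_V$. The standard coordinate $z$ of $\C$ identifies $\CA$ with $V\otimes\mathcal O_X$, with $\partial_z$ acting on the right as $-(\partial_z+T)$. Let $\CM=\CA(*0)/\CA$. This is the vacuum module placed at the point $0$: its de Rham cohomology is a copy of $V$ in degree $0$, through $f\cdot b\mapsto b_{(f)}\vac$. Modulo the action of vector fields, the chiral product and the action on $\CM$ are
\begin{equation}\label{eq:chiralops}
\Phi\cdot a\otimes b\mapsto\res_t\Phi(x+t,x)\,a(t)b,\qquad f\cdot a\otimes m\mapsto a_{(f)}m.
\end{equation}
For these constructions see \cite[Chapter 19]{FBZ}. Propagation of vacua \cite[Proposition 4.4.3]{BD} states that the chiral complex $C^{\chir}(X,\CA)$, whose cohomology in degree $-n$ is $H_n^{\chir}(X,\CA)$, is quasi-isomorphic to the chiral complex with coefficients $C^{\chir}(X,\CA,\CM)$.

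We recall the definition of the latter \cite[4.2.19]{BD}. Put $\mathbf n=\{0,\dots,n\}$ and $\CN_n=j_*j^*(\CM\boxtimes\CA^{\boxtimes n})$, where $j$ is the inclusion into $X^{\mathbf n}$ of the complement of the diagonals. The group $\Sigma_n$ acts by permuting the last $n$ factors, twisted by the sign character. A surjection of finite sets $\sigma\colon L\to\mathbf n$ gives a diagonal embedding $\Delta^\sigma\colon X^{\mathbf n}\to X^L$. The Chevalley--Cousin complex $C_L$ on $X^L$ has terms
\[
C_L^{-n}=\Bigl(\bigoplus_{\sigma\in\Surj(L,\mathbf n)}\Delta^\sigma_*\CN_n\Bigr)_{\Sigma_n},\qquad n\geq0,
\]
and carries the Chevalley differential of the chiral product and action. A surjection $L'\to L$ sends the summand indexed by $\sigma$ to the one indexed by the composite $L'\to L\to\mathbf n$. The complex $C^{\chir}(X,\CA,\CM)$ is the homotopy colimit of the resulting diagram $L\mapsto R\Gamma_{\DR}(X^L,C_L)$, over the opposite of the category of non-empty finite sets and surjections.
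\end{nolabel}

\begin{prop}\label{prop:compare}
For $q\neq0$ one has $H_1^{\chir}(X_q,\CA_V)\cong H^{-1}(A^\bullet(q))$.
\end{prop}

\begin{proof}
Filter each $C_L$ by the subcomplexes $C_L^{\geq-n}$, and put
\[
K_n=R\Gamma_{\DR}(X^{\mathbf n},\CN_n)=R\Gamma_{\DR}(U_n,\CA^{\boxtimes n})\otimes V.
\]
Direct image along a closed embedding preserves de Rham cohomology. So the $n^{\text{th}}$ graded piece of the diagram is $L\mapsto(\C[\Surj(L,\mathbf n)]\otimes K_n)_{\Sigma_n}[n]$. The diagram $L\mapsto\C[\Surj(L,\mathbf n)]$ is the linear span of a representable functor, hence is projective with colimit $\C$. Since taking $\Sigma_n$-coinvariants is exact, the $n^{\text{th}}$ graded piece of $C^{\chir}(X,\CA,\CM)$ is $(K_n)_{\Sigma_n}[n]$. The filtration is exhaustive and bounded below, so there is a convergent spectral sequence
\[
E_1^{-n,k}=H^k(K_n)_{\Sigma_n}\Longrightarrow H^{\chir}_{n-k}(X,\CA).
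\]

The variety $U_n$ is affine, being the complement of a divisor in the smooth affine variety $(X\setminus\{0\})^n$. Thus $K_n$ is computed by global sections of the de Rham complex, which lies in degrees $-n,\dots,0$. In particular $H^0(K_n)=A^{-n}$ for $n\leq2$. The only term of total degree $-1$ is $E^{-1,0}$, and no differential enters or leaves it after the first page. By \eqref{eq:chiralops} the row $k=0$ ends with $(A^{-2})_{\Sigma_2}\to A^{-1}\to A^0$, the Chevalley differentials being \eqref{eq:d2} and \eqref{eq:d1}. Passing to coinvariants in $A^{-2}$ does not change the image of $d_2$. Hence $E_2^{-1,0}=H^{-1}(A^\bullet(q))$.
\end{proof}

\section{Evaluation at the Node}\label{sec:node}

\begin{nolabel}
From now on $q=0$, so that $\wp=-\zeta'=\zeta^2+\pi^2$. Let $I$ be the ideal generated by $\wp$ in the polynomial ring $\C[\zeta]$. It is stable under $x\mapsto-x$, and it contains the derivative of every element of $\C[\zeta]$. Since $\wp^{(k)}$ has degree $k+2$ in $\zeta$, the $\wp^{(k)}$ form a basis of $I$. Therefore $\Gamma_1=\C\oplus I$. This is the ring of functions on the affine line with the points $\zeta=\pm\pi i$ glued together. Evaluation at the node is the algebra homomorphism $\nu\colon\Gamma_1\to\C$ with kernel $I$.

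Let $N\subset A^{-1}$ be the image of $I\otimes V\otimes V$. As $I$ is the free $\C[\partial_x]$-module on $\wp$, we have
\begin{equation}\label{eq:split}
A^{-1}=\bigl(1\cdot(V/TV)\otimes V\bigr)\oplus N,\qquad N=\wp\cdot V\otimes V\cong V\otimes V,
\end{equation}
where $\wp^{(k)}\cdot a\otimes m=\wp\cdot(-T)^ka\otimes m$. In particular $d_1N=O$. Since $TV\subset O$, there is a well defined surjection
\[
\kappa\colon A^{-1}\to Z\otimes Z,\qquad \kappa(f\cdot a\otimes m)=\nu(f)\,[a]\otimes[m],
\]
and it vanishes on $N$.
\end{nolabel}

\begin{lem}\label{lem:zhu}
For a polynomial $g$ put $g_\pm=g(\pm\pi i)/2\pi i$. Then
\[
[a_{(g(\zeta))}b]=g_+[a][b]-g_-[b][a]\qquad\text{for all $a,b\in V$.}
\]
\end{lem}

\begin{proof}
If $g(\zeta)\in I$ both sides vanish, because $d_1N=O$. For $\zeta+\pi i$ the formula is the definition of the product. For $\zeta-\pi i$ it follows from the second identity in \eqref{eq:basic}, as $\zeta$ is odd. These cases span $\C[\zeta]$.
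\end{proof}

\begin{prop}\label{prop:node}
The map $\kappa$ has the following properties.
\begin{enumerate}
\item $\beta_1\kappa(c)=2\pi i\,[d_1c]$ for all $c\in A^{-1}$.
\item $\kappa(\im d_2)=\im\beta_2$.
\item $\ker\kappa\subset N+\im d_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Part a) is Lemma \ref{lem:zhu} for $g(\zeta)=f\in\Gamma_1$, in which case $g_+=g_-=\nu(f)/2\pi i$.

Applying $\nu$ to coefficients gives algebra homomorphisms $\nu e_j\colon\Gamma_2\to\C((t))$. For $h\in I$, Taylor's formula shows that $h(\pm x\pm t)$ and $\zeta(x\pm t)-\zeta(x)$ lie in $I[[t]]$. The values of $\nu e_j$ on generators are therefore
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 & \xi & h(y) & h(x-y) & h(x)\\ \hline
\nu e_1 & \zeta(t) & h(t) & 0 & 0\\
\nu e_2 & \zeta(t) & 0 & h(t) & 0\\
\nu e_3 & -\zeta(t) & 0 & 0 & h(t)
\end{array}
\end{equation}
Any $\Phi\in\Gamma_2$ is the sum of a polynomial $g(\xi)$ and an element of the ideal generated by the functions $h(y)$, $h(x-y)$, $h(x)$. By \eqref{eq:table} the three series $\nu e_j\Phi$ lie in $\C[\zeta]$, and modulo $I$ they equal $g(\zeta)$, $g(\zeta)$ and $g(-\zeta)$ respectively. We substitute in \eqref{eq:d2} and use Lemma \ref{lem:zhu}. Omitting the brackets around classes in $Z$, we obtain
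\begin{equation}\label{eq:key}
\begin{split}
\kappa d_2(\Phi\cdot a\otimes b\otimes m)
&=a\otimes(g_+bm-g_-mb)-(g_+ab-g_-ba)\otimes m\\
&\qquad-b\otimes(g_-am-g_+ma)\\
&=g_+\,\beta_2(a\otimes b\otimes m)-g_-\,\beta_2(b\otimes a\otimes m).
\end{split}
\end{equation}
So $\kappa(\im d_2)\subset\im\beta_2$. The choice $\Phi=\xi+\pi i$ has $g_+=1$ and $g_-=0$, and gives the opposite inclusion. This proves b).

By \eqref{eq:split} the kernel of $\kappa$ is $N+1\cdot V\otimes O+1\cdot O\otimes V$. By \eqref{eq:table} we have, modulo $N$,
\[
d_2(\wp(y)\cdot a\otimes b\otimes m)\equiv1\cdot a\otimes b_{(\wp)}m,\qquad
d_2(\wp(x-y)\cdot a\otimes b\otimes m)\equiv-1\cdot a_{(\wp)}b\otimes m.
\]
This proves c).
\end{proof}

\section{Leading Terms}\label{sec:leading}

\begin{nolabel}
It remains to study cycles in $N$. We reindex Li's filtration by putting
\[
G_pV=\bigoplus_{\Delta}\bigl(F^{\Delta-p}V\cap V_\Delta\bigr).
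\]
(This is Arakawa's description of the standard increasing filtration \cite[Proposition 2.6.1]{Ar}, which we take as a definition.) The filtration $G$ is increasing and exhaustive. Also $G_{-1}V=0$, because $F^pV$ is a graded subspace concentrated in weights at least $p$. For $a\in G_pV$ and $b\in G_{p'}V$ the inclusions \eqref{eq:li} become
\begin{equation}\label{eq:G}
a(n)b\in G_{p+p'}V\quad(n\in\Z),\qquad a(n)b\in G_{p+p'-1}V\quad(n\geq0).
\end{equation}
In particular $T$ preserves $G$. In each weight $F$ and $G$ have the same subquotients, so $S=\gr^GV$ is the differential algebra $\gr^FV$ with a different grading.

We give $N\cong V\otimes V$ the tensor product filtration. Then $\gr^GN=S\otimes S$, and the image of $I\otimes G_pV\otimes G_{p'}V$ lies in $G_{p+p'}N$.
\end{nolabel}

\begin{lem}\label{lem:symbols}
The map $d_1\colon N\to V$ preserves the filtrations and induces
\[
\delta\colon S\otimes S\to S,\qquad\delta(a\otimes m)=(Ta)m.
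\]
If $a,b,m\in S$ are homogeneous with degrees adding up to $p$, then each of
\begin{equation}\label{eq:rel}
a\otimes bm-ab\otimes m+b\otimes am,\qquad a\otimes(Tb)m-b\otimes(Ta)m
\end{equation}
is the class in $\gr^G_pN$ of an element of $G_pN\cap\im d_2$.
\end{lem}

\begin{proof}
By \eqref{eq:G}, only the polar part of $f$ contributes to the leading term of $a_{(f)}b$. The first claim follows, because $\wp(t)\in t^{-2}+\C[[t]]$ and $a(-2)m=(Ta)(-1)m$.

Since $\wp'=-2\zeta\wp$, the algebra $\Gamma_2$ contains
\[
\theta=\wp(x-y)\,\xi+\tfrac12\wp'(x-y)=\wp(x-y)\bigl(\zeta(y)-\zeta(x)\bigr).
\]
Its expansions are $e_1\theta=-e_3\theta=\wp(x-t)(\zeta(t)-\zeta(x))$ and $e_2\theta=\wp(t)(\zeta(x)-\zeta(x+t))$. They lie in $I((t))$, because $I$ is an ideal of $\C[\zeta]$ containing all derivatives. So do the expansions of $\wp(x)\wp(y)$. The polar parts in $t$ are
\begin{equation}\label{eq:polar}
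\begin{array}{c|ccc}
 & e_1 & e_2 & e_3\\ \hline
\theta & \wp(x)/t & \wp(x)/t & -\wp(x)/t\\
\wp(x)\wp(y) & \wp(x)/t^2 & 0 & \wp(x)/t^2
\end{array}
\end{equation}
Lift $a,b,m$ to $V$ and apply \eqref{eq:d2} with $\Phi=\theta$ and with $\Phi=\wp(x)\wp(y)$. The two boundaries lie in $G_pN$, and by \eqref{eq:polar} their classes in $\gr_p^GN$ are the elements \eqref{eq:rel}.
\end{proof}

\section{Arc Algebras}\label{sec:arc}

\begin{nolabel}
The quotient of $S\otimes S$ by the first family of elements in \eqref{eq:rel} is the module of K\"ahler differentials, and the second family spans the contractions of $2$-forms with $T$. The next proposition therefore says that the first Koszul homology of an arc algebra vanishes. For $R$ of finite type it is one direction of \cite[Theorem 13.7]{EH}. The product on $M$ used in the proof is the usual one from the theory of crossed modules of commutative algebras; see for instance \cite{Porter}.
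\end{nolabel}

\begin{prop}\label{prop:arc}
Let $R$ be any commutative unital $\C$-algebra, and let $S=JR$, with derivation $T$. Then the kernel of $\delta\colon S\otimes S\to S$, $a\otimes m\mapsto(Ta)m$, is spanned by the elements \eqref{eq:rel} with $a,b,m\in S$.
\end{prop}

\begin{proof}
Let $M$ be the quotient of $S\otimes S$ by the span of these elements. It is an $S$-module through the second factor, and we write $m\,da$ for the class of $a\otimes m$. The map $\delta$ descends to an $S$-linear map $M\to S$, which we must show is injective. The two families of relations say that
\[
d(ab)=a\,db+b\,da\quad(a,b\in S),\qquad \delta(u)v=\delta(v)u\quad(u,v\in M).
\]

The product $u\cdot v=\delta(u)v$ on $M$ is $S$-bilinear and associative, and it is commutative by the second relation. Hence $E=R\oplus M$ is a commutative unital $R$-algebra containing $M$ as an ideal. The map
\[
\rho\colon E\to S,\qquad\rho(r+u)=r+\delta(u),
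\]
is an algebra homomorphism, and $e\cdot v=\rho(e)v$ for $e\in E$ and $v\in M$. By the first relation, $D=d\circ\rho\colon E\to M\subset E$ is then a derivation of $E$. It satisfies $\rho D=T\rho$.

By the universal property of $JR$, the inclusion $R\subset E$ extends to a homomorphism of differential algebras $s\colon S\to E$. By uniqueness, $\rho s$ is the identity of $S$. Consequently
\[
s\bigl(\delta(m\,da)\bigr)=s(m\,Ta)=s(m)\cdot D(s(a))=\rho s(m)\,d(\rho s(a))=m\,da.
\]
So $\delta$ is injective on $M$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $V$ be a quasiconformal vertex algebra. Then $H^{-1}(A^\bullet(q))\cong H_1^{\chir}(X_q,\CA_V)$ for $0<|q|<1$. If $V$ is classically free, then evaluation at the node induces an isomorphism
\[
\kappa\colon H^{-1}(A^\bullet(0))\longrightarrow\Hoch_1(\zhu(V)).
\]
\end{thm}

\begin{proof}
The statement for $q\neq0$ was proved in Proposition \ref{prop:compare}. Let $q=0$ and let $V$ be classically free, so that Proposition \ref{prop:arc} applies to $S=\gr^GV$.

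We first show that every cycle $c\in N$ is a boundary. If $c\in G_pN$, then its class in $\gr_p^GN$ lies in $\ker\delta$. By Proposition \ref{prop:arc} this class is a linear combination of elements \eqref{eq:rel}, and we may take $a,b,m$ homogeneous with degrees adding up to $p$. By Lemma \ref{lem:symbols}, $c$ differs by a boundary from a cycle in $G_{p-1}N$. Since $G_{-1}N=0$, the claim follows by induction on $p$.

Now we use Proposition \ref{prop:node}. By a) and b), $\kappa$ induces a map on homology. To see that this map is surjective, lift a Hochschild cycle to $c\in A^{-1}$. By a) we have $d_1c\in O=d_1N$. Subtracting an element of $N$ makes $c$ a cycle and leaves $\kappa(c)$ unchanged.

To see that it is injective, let $c$ be a cycle with $\kappa(c)\in\im\beta_2$. After changing $c$ by boundaries we may assume, by b), that $\kappa(c)=0$, and then, by c), that $c\in N$. So $c$ is a boundary.
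\end{proof}

\begin{rem}\label{rem:limit}
In \cite[Sections 10 and 11]{EH} the specialisation is carried out by computing $d_2$ on the five functions $1$, $\xi$, $\wp(x)$, $\wp(x-y)\xi+\frac12\wp'(x-y)$ and $\wp(x)\wp(y)$, and setting $q=0$ in the result. Laurent expansion commutes with setting $q=0$. So this procedure amounts to using, in place of our $\Gamma_2$ at $q=0$, the span $\Gamma_2'\subset\Gamma_2$ of these five functions and their partial derivatives.

The proof above applies word for word to that description. Indeed \eqref{eq:key} holds on all of $\Gamma_2$, while the only functions used to produce boundaries are
\[
\xi+\pi i,\qquad\theta,\qquad\wp(x)\wp(y),\qquad\wp(x-y)=\wp(x)-\partial_x\xi,\qquad\wp(y)=\wp(x-y)-\partial_y\xi,
\]
and all of these lie in $\Gamma_2'$. Thus Theorem \ref{thm:main} contains \cite[Theorem 14.2]{EH}.
\end{rem}

\end{document}
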